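\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Zp}{\mathbf Z_p}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\CO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dc}{\mathbf D_{\mathrm{cris}}}
\newcommand{\Dst}{\mathbf D_{\mathrm{st}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\CL}{\mathscr L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\bH}{\mathbf H}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
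\newtheorem{definition}[subsubsection]{Definition}
\newtheorem*{conj}{Non-vanishing conjecture}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{corI}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[On the non-vanishing of adjoint $\CL$-invariants]
{On the non-vanishing of adjoint $\CL$-invariants of positive slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Greenberg--Benois $\CL$-invariant of the symmetric square of
any elliptic curve over $\Q$ is nonzero at all but finitely many supersingular
primes. In fact it is congruent to $-1$. This follows from a congruence between
crystalline $\CL$-invariants and harmonic numbers, which also applies to forms
of critical slope in every weight. No transcendence theory is used.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

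\section{Introduction}

\subsection{The non-vanishing conjecture}
Let $p$ be an odd prime, and let $V$ be the $p$-adic realization of a critical
motive over $\Q$ of weight $-2$ with good reduction at $p$. A $\Ph$-stable
subspace $D\subset\Dc(V)$ is \emph{regular} if it is a complement of
$\Fil^0\Dc(V)$. Each regular $D$ should give a $p$-adic $L$-function, and the
Euler factor in its interpolation formula vanishes at $s=0$ as soon as
$e=\dim D^{\Ph=p^{-1}}$ is positive. Greenberg \cite{Gr} in the ordinary case, and
Benois \cite{Be11,Be14b} in general, defined an invariant $\CL(V,D)$ in terms of
global Galois cohomology. They conjectured that the zero has order exactly $e$,
and that the leading coefficient is $\CL(V,D)$ times an explicit nonzero multiple
of the complex $L$-value. Their conjecture therefore contains the following
statement, in which no $L$-function appears.

\begin{conj}
$\CL(V,D)\neq 0$.
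\end{conj}

\subsection{Examples}

1) For an odd Dirichlet character, the $\CL$-invariant is a linear form in
$p$-adic logarithms of algebraic numbers, and it is nonzero by the Baker--Brumer
theorem \cite{FG}. Symmetric powers of CM forms at ordinary primes reduce to this
case \cite{Ha}.

2) The conjecture has a semistable variant. For an elliptic curve over $\Q$ with
split multiplicative reduction at $p$, and for its symmetric square, the
invariant is $\log_p q/\ord_p q$, where $q$ is the Tate period. It is nonzero
because $q$ is transcendental \cite{BDGP}.

3) The adjoint representation of a newform has an extra zero at every good prime.
Its $\CL$-invariant is $-2$ times the logarithmic derivative of the
$U_p$-eigenvalue with respect to the weight \cite{Hi,Mok}, and in the ordinary
case the formula for the derivative of the $L$-function is a theorem of Dasgupta
\cite{Da}. For fixed $p$ one deduces non-vanishing for all but finitely many
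members of a Hida family. This does not decide the question for a given form,
which has been done by numerical computation, one prime at a time \cite{DHH}.

4) Forms of odd weight can have extra zeros at near central points. The formula
for the derivative is due to Benois \cite{Be14a}, and Harron and Lei \cite{HL}
applied it to symmetric powers of CM forms at inert primes. These formulas do not
by themselves show that the invariant is nonzero.

To our knowledge, no newform without complex multiplication was known to have a
nonzero adjoint $\CL$-invariant at infinitely many primes.

\subsection{Adjoint representations}
\label{ss:adjoint}
Let $f=\sum a_nq^n$ be a newform of weight $k\geqslant2$, level $N_f$ and
nebentypus $\ep_f$. Let $\lambda$ be a prime of its coefficient field above a
prime $p\nmid N_f$, and let $\alpha,\beta$ be the roots of
$X^2-a_pX+\ep_f(p)p^{k-1}$. Let $E$ be a finite extension of the $\lambda$-adic
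completion containing $\alpha$, with ring of integers $\CO$ and maximal ideal
$\mm$. We normalize the valuation by $v_p(p)=1$. Fix a stable lattice $U_f$ in
Deligne's representation, normalized so that $\alpha,\beta$ are the eigenvalues
of the crystalline Frobenius, and put
\[
T=\Sym^2U_f\otimes(\det U_f)^{-1}(1),\qquad V=T\otimes_\CO E .
\]
If $v_\alpha,v_\beta$ are the Frobenius eigenvectors, the submodule attached to
$\alpha$ is $D_\alpha=\langle v_\alpha^2,v_\alpha v_\beta\rangle$. We write
$\CL(\Ad f,\alpha)=\CL(V,D_\alpha)$. Consider the conditions:
\begin{itemize}
\item[]{\bf H1)} $p>2k$.
\item[]{\bf H2)} The restriction of $U_f/\mm U_f$ to $G_{\Qp}$ is not a direct sum of
two characters.
\item[]{\bf H3)} The Bloch--Kato Selmer group $H^1_f(\Q,T(-1)\otimes_\CO E/\CO)$ is zero.
\end{itemize}
Condition {\bf H2)} holds whenever $v_p(a_p)>0$. Condition {\bf H3)} holds for all
but finitely many $\lambda$, by a theorem of Diamond, Flach and Guo \cite{DFG}.

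\subsection{The main result}
Let $H_j=1+\frac12+\dots+\frac1j$, with $H_0=0$.

\begin{thmI}
Assume {\bf H1--3)}.

1) If $k=2$ and $v_p(\alpha)>0$, then $\CL(\Ad f,\alpha)$ is defined and
\[
(\alpha-\beta)\,\CL(\Ad f,\alpha)\equiv 2\beta \pmod{p\CO}.
\]
In particular $\CL(\Ad f,\alpha)\neq0$.

2) If $k\geqslant 2$ and $v_p(\alpha)=k-1$, then $\CL(\Ad f,\alpha)$ is defined and
\[
\CL(\Ad f,\alpha)\equiv-2H_{k-1}\pmod{p\CO}.
\]
In particular it is a unit unless $p$ divides the numerator of $H_{k-1}$.
\end{thmI}

\begin{corI}
1) For every newform $f$ of weight two, the non-vanishing conjecture holds for
$(V,D_\alpha)$ and $(V,D_\beta)$ at all but finitely many non-ordinary primes
$\lambda$.

2) Let $f$ be attached to an elliptic curve $A/\Q$. For all but finitely many
supersingular primes $p$,
\[
\CL(\Ad f,\pm\sqrt{-p})\equiv-1\pmod{\sqrt{-p}} .
\]
This holds for every supersingular $p\geqslant5$ which does not divide the degree
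of a modular parametrization $X_0(N_f)\to A$ and for which
$G_\Q\to\mathrm{Aut}(T_pA)$ is surjective.
\end{corI}

Every $A$ has infinitely many supersingular primes \cite{El}. For $A=X_0(11)$ the
representation on $T_pA$ is surjective for all $p\geqslant7$ \cite{Se}, so the
corollary covers all supersingular primes $p\geqslant 5$ of this curve.

We also prove three complements. The $U_p$-eigenvalue is a local coordinate on the
Coleman family at the points where Theorem~I gives non-vanishing
(Corollary~\ref{cor:family}). If the relevant Selmer group vanishes, there are
similar congruences for all even symmetric powers (Theorem~\ref{thm:main}) and for
extra zeros of order $[F:\Q]$ over totally real fields $F$
(Theorem~\ref{thm:real}). Finally, the near central extra zeros of a newform of
weight three are simple at all but finitely many primes
(Theorem~\ref{thm:three}).

\begin{remark}
We do not prove the conjecture for the unit root of an ordinary form. There the
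main term of our congruence is divisible by $p$, and the method gives nothing. We
also do not know that {\bf H2)} holds at infinitely many \emph{ordinary} primes of
a given non-CM form, although its failure is expected to be rare.
\end{remark}

\subsection{Outline of the proof}
A class $c\in H^1_g(\Qp,V)$ has a monodromy $\partial c\in\Dc(V)^{\Ph=p^{-1}}$ and a
logarithm $\log c\in\Dc(V)/\Fil^0$. They generalize the valuation and the logarithm
of an element of $\Qp^*$. The $\CL$-invariant is a coordinate of $\log c$ for a
global class $c$ with prescribed monodromy. Rationally, $\partial c$ and $\log c$ are
independent parameters. Our main observation is that on integral classes they are
linked by a congruence.

\begin{thmII}
Let $T$ be a stable $\CO$-lattice in a crystalline representation $V$ of $G_{\Qp}$.
Assume that $\Dc(V)^{\Ph=1}=0$ and that the jumps of the Hodge filtration lie in
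$[-r,r']$, where $r\geqslant1$, $r'\geqslant0$ and $r+r'\leqslant p-2$. Let
$M=\bigoplus_i M_i$ be the Fontaine--Laffaille module of $T$, with a splitting of
its filtration. Then every $d=\sum_i d_i\in M^{\Ph=p^{-1}}$ is the monodromy of a
class $c\in H^1_g(\Qp,T)$, and every such class satisfies
\[
\log c\equiv-\sum_{j\geqslant0}H_j\,d_{-1-j}
\pmod{(1-\Ph)^{-1}M+\Fil^0\Dc(V)} .
\]
\end{thmII}

When the Selmer group vanishes, the global class is integral, so Theorem~II applies
to it. A computation with binary forms then shows that, in positive slope, the
harmonic term is strictly larger than the error term.

We prove Theorem~II by constructing a strongly divisible lattice in the sense of
Breuil. The closest precedent is the work of Breuil and M\'ezard \cite{BM}. They
used such lattices to compute the reductions of two-dimensional semistable
representations, and found that the Fontaine--Mazur invariant enters the answer
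shifted by a harmonic number. The harmonic numbers below have the same origin,
namely the truncated expansion of $\log(u/p)$ at $u=p$.

\subsection{The plan of the paper}
Section~1 collects the facts from $p$-adic Hodge theory that we use. Theorem~II is
proved in Section~2 and applied to global classes in Section~3. Section~4 contains
the computations with symmetric powers. Theorem~I and its complements are proved in
Section~5.

\section{Semistable cohomology classes}

\subsection{Notation and conventions}

\subsubsection{}
Throughout, $p$ is odd, $E/\Qp$ is finite, and $\CO$, $\mm$ are as above. The
functors $\Dc$ and $\Dst$ are covariant. Thus $\Dc(\Qp(1))=\Qp e_1$ has jump $-1$,
and $\Ph(e_1)=p^{-1}e_1$. We put $t_V=\Dc(V)/\Fil^0\Dc(V)$.

We take $\log_pp=0$. Let $p^\flat$ be a compatible system of $p$-power roots of $p$.
We write $\mathbf B_{\mathrm{st}}=\mathbf B_{\mathrm{cris}}[\log[p^\flat]]$, with
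$N(\log[p^\flat])=1$, and embed it in $\mathbf B_{\mathrm{dR}}$ by
$\log[p^\flat]\mapsto\log([p^\flat]/p)$.

\subsubsection{}
For a lattice $T\subset V$ and $*\in\{f,g\}$, the group $H^1_*(\Q_l,T)$ is the
inverse image of $H^1_*(\Q_l,V)$. Put $T^\vee=\mathrm{Hom}(T,\Qp/\Zp)$. The group
$H^1_f(\Q_l,T^\vee(1))$ is the image of $H^1_f(\Q_l,V^*(1))$. It is the exact
annihilator of $H^1_f(\Q_l,T)$ \cite[Proposition~3.8]{BK}.

\subsection{Monodromy and logarithm}

\subsubsection{}
\label{sss:invariants}
Let $V$ be crystalline with $\Dc(V)^{\Ph=1}=0$. A class $c\in H^1_g(\Qp,V)$ defines an
extension $V_c$ of $\Qp$ by $V$, and $V_c$ is semistable \cite[Section~1]{Ne}. Since
$1-\Ph$ is invertible on $\Dc(V)$, there is a unique $\Ph$-invariant lift
$\epsilon\in\Dst(V_c)$ of $1$. Define $\partial c$ and $\log c$ by
\begin{equation}
\label{eq:invariants}
N\epsilon=-\partial c,\qquad \epsilon+\log c\in\Fil^0\Dst(V_c).
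\end{equation}
Extensions of admissible filtered $(\Ph,N)$-modules are admissible. Hence we obtain an
$E$-linear isomorphism
\[
(\partial,\log)\,:\,H^1_g(\Qp,V)\xrightarrow{\ \sim\ }\Dc(V)^{\Ph=p^{-1}}\oplus t_V .
\]
The kernel of $\partial$ is $H^1_f(\Qp,V)$, and on this kernel $\log$ is the
Bloch--Kato logarithm.

\subsubsection{}
\label{sss:kummer}
Let $V=\Qp(1)$ and let $c$ be the Kummer class of $q\in\Qp^*$. Then
$\epsilon=\epsilon_0-\log[q^\flat]\,e_1$ for a lift $\epsilon_0\in V_c$ of $1$. Therefore
\[
\partial c=\ord_p(q)\,e_1,\qquad \log c=\log_p(q)\,e_1 .
\]

\subsection{Integral structures}
Fix $r\geqslant1$ and $r'\geqslant0$ with $r+r'\leqslant p-2$. All filtered modules
in this subsection have their jumps in $[-r,r']$. The results we quote are usually
stated for jumps in $[0,r+r']$ and for contravariant functors. We pass to our
normalization by a Tate twist and by duality.

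\subsubsection{}
\label{sss:FL}
Let $V$ be crystalline. By Fontaine--Laffaille theory \cite{FL}, stable lattices
$T\subset V$ correspond to lattices $M\subset\Dc(V)$ such that
$M=\sum_ip^{-i}\Ph(M^i)$, where $M^i=M\cap\Fil^i\Dc(V)$. The correspondence commutes
with reduction modulo $\mm$. It also commutes with tensor products as long as the
jumps stay in an interval of length at most $p-2$ \cite[6.13]{FL}.

Choose an $\CO$-linear splitting $M=\bigoplus M_i$ with
$M^i=\bigoplus_{j\geqslant i}M_j$. Then
\begin{equation}
\label{eq:divisible}
M=\bigoplus_i p^{-i}\Ph(M_i).
\end{equation}
Assume that $\Dc(V)^{\Ph=1}=0$, and put
\[
\Lambda=(1-\Ph)^{-1}M+\Fil^0\Dc(V).
\]
By \cite[Lemma~4.5]{BK}, one has $H^1_f(\Qp,T)=M/(1-\Ph)M^0$, and under this
identification the exponential map is induced by $1-\Ph$. Hence
\begin{equation}
\label{eq:BK}
\log H^1_f(\Qp,T)=\Lambda/\Fil^0\Dc(V).
\end{equation}

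\subsubsection{}
Let $S$ be Breuil's ring
\[
S=\Bigl\{\sum_{i\geqslant0}s_i\frac{(u-p)^i}{i!}\ :\ s_i\in\Zp,\ s_i\to0\Bigr\}
 =\Bigl\{\sum_{i\geqslant0}s_i\frac{u^i}{i!}\ :\ s_i\in\Zp,\ s_i\to0\Bigr\}.
\]
Its elements are analytic functions on the disc $|u|\leqslant|p|$. Let $\Fil^jS$ be the
ideal of those which vanish to order at least $j$ at $u=p$. Put $\Ph(u)=u^p$ and
$N=-u\frac{d}{du}$. Then $\Ph(u-p)/p$ is a unit of $S$, and
$\Ph(\Fil^jS)\subset p^jS$ for $0\leqslant j\leqslant p-1$.

The sign of $N$ agrees with the one fixed on $\mathbf B_{\mathrm{st}}$. Indeed, in the
ring $\widehat{\mathbf A}_{\mathrm{st}}$ the element $\log[p^\flat]$ corresponds to
$\log([p^\flat]/u)$.

\subsubsection{}
\label{sss:Breuil}
For an admissible filtered $(\Ph,N)$-module $\Delta$, put
$\CD(\Delta)=S\otimes_{\Zp}\Delta$, with the operators $\Ph\otimes\Ph$ and
$N\otimes1+1\otimes N$. Its filtration is given by $\Fil^{-r}\CD(\Delta)=\CD(\Delta)$ and
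\begin{equation}
\label{eq:fil}
\Fil^{i+1}\CD(\Delta)=\{y\ :\ Ny\in\Fil^i\CD(\Delta),\ y(p)\in\Fil^{i+1}\Delta\}.
\end{equation}
It satisfies $\Fil^jS\cdot\Fil^i\subset\Fil^{i+j}$, and it is the tensor product
filtration when $N=0$ on $\Delta$ \cite{Br97}.

A \emph{strongly divisible lattice} is a finite free $S$-submodule
$\CM\subset\CD(\Delta)$ with $\CM[1/p]=\CD(\Delta)$ which is stable under $N$ and $p^r\Ph$
and is generated by $p^{-r'}\Ph(\Fil^{r'}\CM)$. Here
$\Fil^i\CM=\CM\cap\Fil^i\CD(\Delta)$. We use the following results of Breuil
\cite[Sections 3--4]{Br98}, \cite[Section~2.2]{Br02}.
\begin{itemize}
\item[a)] A strongly divisible lattice $\CM$ determines, functorially, a stable lattice
$T(\CM)$ in the representation attached to $\Delta$.
\item[b)] The functor $T(-)$ carries a short sequence which is exact on the underlying
modules and on $\Fil^{r'}$ to an exact sequence.
\item[c)] If $M$ is the Fontaine--Laffaille module of $T$, then $S\otimes_{\Zp}M$ is
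strongly divisible and $T(S\otimes_{\Zp} M)=T$.
\end{itemize}

\section{The logarithm of an integral class}

\subsection{Two lemmas on divided powers}

\begin{lemma}
\label{lem:harmonic}
Let $0\leqslant j\leqslant p-3$ and $g\in\Fil^jS$. Then
\[
\int_0^p\frac{g(u)-g(0)}{u}\,du\equiv-H_j\,g(0)\pmod{p^{j+1}\Zp}.
\]
\end{lemma}

\begin{proof}
For every $i\geqslant 0$,
\[
\int_0^p\frac{(u-p)^i-(-p)^i}{u}\,du=(-p)^i\int_0^1\frac{(1-t)^i-1}{t}\,dt=-(-p)^iH_i .
\]
So if $g=\sum_{i\geqslant j}s_i(u-p)^i/i!$, the difference of the two sides is
\[
\sum_{i>j}s_i\,(H_j-H_i)\frac{(-p)^i}{i!}.
\]
A term with $i<p$ has valuation at least $i\geqslant j+1$. For $i\geqslant p$, both
$v_p(i!)$ and $-v_p(H_j-H_i)$ are at most $(i-1)/(p-1)$. The term then has valuation
at least $i-2(i-1)/(p-1)\geqslant p-2\geqslant j+1$.
\end{proof}

Let $J=S\cap u^p\Qp[[u]]$. It consists of the series $\sum_{i\geqslant p}s_iu^i/i!$ in
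$S$, and it is $p$-adically complete.

\begin{lemma}
\label{lem:rho}
There is a $\Zp$-linear map $\rho:J\to u\Zp[u]$ such that $\deg\rho(h)\leqslant r$ and
$h+\rho(h)\in\Fil^rS$ for all $h\in J$.
\end{lemma}

\begin{proof}
Let $\rho(h)$ be $-u$ times the Taylor polynomial of degree $r-1$ of $h/u$ at $u=p$. Then
$h+\rho(h)$ vanishes to order $r$ at $p$, and it remains to check that $\rho(h)$ is
integral. For $i\geqslant p$ we have $i-v_p(i!)\geqslant p-1$. So the first $r$ Taylor
coefficients of $u^{i-1}/i!$ at $p$ have valuation at least
$i-r-v_p(i!)\geqslant p-1-r>0$.
\end{proof}

\subsection{Proof of Theorem II}
Put $\CM=S\otimes_{\Zp}M$ and
\[
\bH(d)=\sum_{j\geqslant0}H_j\,d_{-1-j}.
\]
Two classes of $H^1_g(\Qp,T)$ with the same monodromy differ by an element of
$H^1_f(\Qp,T)$. By \eqref{eq:BK}, it is therefore enough to construct one integral
class $c$ with $\partial c=d$ and $\log c\equiv-\bH(d)\pmod\Lambda$.

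\subsubsection{}
We first extend $d$ to a suitable element $w\in\Fil^{-1}\CM$. We have
\begin{equation}
\label{eq:filM}
\Fil^{-1}\CM=\bigoplus_{i\geqslant0}S\otimes M_i\ \oplus\
\bigoplus_{j=0}^{r-1}\Fil^jS\otimes M_{-1-j},
\end{equation}
and consequently
\begin{equation}
\label{eq:pphi}
p\Ph(\Fil^{-1}\CM)\subset\CM,\qquad p\Ph(\Fil^rS\otimes M)\subset p\CM .
\end{equation}
Since $\Ph(d)\in p^{-1}M$, formula \eqref{eq:divisible} shows that
$d_{-1-j}\in p^jM_{-1-j}$ for $j\geqslant0$. Hence
\[
w_0=\sum_{i\geqslant0}d_i+\sum_{j=0}^{r-1}\Bigl(1-\frac up\Bigr)^jd_{-1-j}
\]
is a polynomial of degree less than $r$ with coefficients in $M$. It lies in
$\Fil^{-1}\CM$, and $w_0(0)=d$.

Extend $\rho$ to $J\otimes M$ by linearity. For $h\in J\otimes M$ put
\[
\Psi(h)=p\Ph\bigl(w_0+h+\rho(h)\bigr)-d .
\]
By \eqref{eq:pphi}, $\Psi(h)\in\CM$. It is a power series in $u^p$ with constant term
$p\Ph(d)-d=0$, so $\Psi(h)\in J\otimes M$. By the second inclusion in \eqref{eq:pphi},
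the linear part of $\Psi$ maps $J\otimes M$ into $pJ\otimes M$. Thus $\Psi$ has a fixed
point $h$. For this $h$ put $w=w_0+h+\rho(h)$. Then
\[
w\in\Fil^{-1}\CM,\qquad w(0)=d,\qquad w-p\Ph(w)=w_0-d+\rho(h).
\]
The last expression is a polynomial in $uM[u]$ of degree at most $r<p$. It can
therefore be written as $uG'(u)$ with $G\in uM[u]$.

\subsubsection{}
Put
\[
z=\sum_{n\geqslant0}\Ph^n(G).
\]
The series converges in $\CM[1/p]$, because
$\Ph^n(G)\in p^{-rn}u^{p^n}M[u]\subset p^{-rn}(p^n)!\,\CM$. We claim that
\begin{equation}
\label{eq:z}
z(0)=0,\qquad(1-\Ph)z=G,\qquad uz'=w-d .
\end{equation}
The first two identities are clear. For the third, note that
$u\frac{d}{du}\circ\Ph=p\Ph\circ u\frac d{du}$. So $uz'$ and $w-d$ have the same image
$uG'$ under $1-p\Ph$. This operator is injective on power series without constant
term, which proves the claim.

\subsubsection{}
Let $c\in H^1_g(\Qp,V)$ be the class with $\partial c=d$ and $\log c=z(p)$. We show that
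it comes from $H^1(\Qp,T)$. With $\epsilon$ as in \ref{sss:invariants}, put
\[
y=\epsilon+z\in\CD(\Dst(V_c)),\qquad \CM_c=\CM\oplus Sy .
\]
By \eqref{eq:invariants} and \eqref{eq:z},
\[
\Ph(y)=y-G,\qquad Ny=-d-uz'=-w,\qquad y(p)=\epsilon+z(p)\in\Fil^0\Dst(V_c).
\]
So $\CM_c$ is stable under $N$ and $p^r\Ph$, and $y\in\Fil^0\CM_c$ by \eqref{eq:fil}. The
projection to $S[1/p]$ respects filtrations, and the filtration induced on its kernel
is that of $\CM[1/p]$. It follows that
\[
\Fil^{r'}\CM_c=\Fil^{r'}\CM\oplus(\Fil^{r'}S)\,y .
\]
The image of this module under $p^{-r'}\Ph$ lies in $\CM_c$. It contains generators of
$\CM$ and a unit multiple of $y-G$, so it generates $\CM_c$.

Thus $\CM_c$ is strongly divisible, and the sequence $0\to\CM\to\CM_c\to S\to0$ is exact
on modules and on $\Fil^{r'}$. By \ref{sss:Breuil}, the lattice $T(\CM_c)\subset V_c$ is an
extension of $\Zp$ by $T$. Its class lifts $c$.

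\subsubsection{}
It remains to compute $\log c$. By \eqref{eq:z},
\[
z(p)=\int_0^p\frac{w(u)-w(0)}u\,du .
\]
Let $0\leqslant j\leqslant r-1$. By \eqref{eq:filM}, the component of $w$ along $M_{-1-j}$
has coefficients in $\Fil^jS$. Since $j\leqslant p-3$, Lemma~\ref{lem:harmonic} gives
\[
z(p)_{-1-j}\equiv-H_j\,d_{-1-j}\pmod{p^{j+1}M_{-1-j}} .
\]
By \eqref{eq:divisible}, $p^{j+1}M_{-1-j}\subset(1-\Ph)^{-1}M$. The remaining components of
$z(p)$ lie in $\Fil^0\Dc(V)$. Hence $z(p)\equiv-\bH(d)\pmod\Lambda$, and Theorem~II
follows. \qed

\section{The $\CL$-invariant}

\subsection{The definition}

\subsubsection{}
Let $V$ be a representation of $G_\Q$ over $E$, unramified outside a finite set of
primes. Let $V^+$ be the subspace fixed by a complex conjugation. Consider the
conditions:
\begin{itemize}
\item[]{\bf G1)} $V$ is crystalline at $p$, $\Ph$ is semisimple on $\Dc(V)$, and
$\Dc(V)^{\Ph=1}=0$.
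\item[]{\bf G2)} $H^0(\Q,V)=H^0(\Q,V^*(1))=0$ and $\dim t_V=\dim V^+$.
\item[]{\bf G3)} $H^1_f(\Q,V^*(1))=0$.
\end{itemize}
Assume that they hold. By {\bf G2)} and the Euler characteristic formula
\cite[II.2.2]{FPR}, the spaces $H^1_f(\Q,V)$ and $H^1_f(\Q,V^*(1))$ have the same
dimension, so both vanish. Let $H^1_{f,\{p\}}(\Q,V)$ be the Selmer group with no condition
at $p$. Poitou--Tate duality then gives
\[
H^1_{f,\{p\}}(\Q,V)\simeq H^1(\Qp,V)/H^1_f(\Qp,V).
\]
Hence for each $d\in\Dc(V)^{\Ph=p^{-1}}$ there is a unique class
$c(d)\in H^1_{f,\{p\}}(\Q,V)$ whose restriction to $G_{\Qp}$ lies in $H^1_g(\Qp,V)$ and has
monodromy $d$.

Let $D$ be regular, and write $D=D_{-1}\oplus D^{\Ph=p^{-1}}$ as a $\Ph$-module. Let
\[
\pi_D\,:\,\Dc(V)\to D^{\Ph=p^{-1}}
\]
be the projection with kernel $\Fil^0\Dc(V)\oplus D_{-1}$.

\begin{definition}
\label{def:L}
$\CL(V,D)$ is the determinant of the endomorphism $d\mapsto\pi_D(\log c(d))$ of
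$D^{\Ph=p^{-1}}$.
\end{definition}

\subsubsection{}
\label{sss:comparison}
This is the invariant of Benois \cite{Be11,Be14b}. We check this when $D/D_{-1}$ has the
single jump $-1$, which is the case in Sections 5.1--5.3. Let $F_{-1}\subset F_0$ be the
$(\Ph,\Gamma)$-submodules of $\mathbf D^\dagger_{\mathrm{rig}}(V)$ attached to
$D_{-1}\subset D$. Then $F_0/F_{-1}$ is the $(\Ph,\Gamma)$-module of $E(1)^e$.

All jumps of $D$ are negative. Hence $H^1(F_0)$ and its subspace of semistable classes
both have dimension $\dim D+e$, and $H^1(F_0)$ is identified with
$\{c\in H^1_g(\Qp,V):\partial c\in D\}$. The classes of $H^1_{f,\{p\}}(\Q,V)$ which lie in
$H^1(F_0)$ at $p$ are therefore the $c(d)$ with $d\in D^{\Ph=p^{-1}}$.

Benois projects these classes to $H^1(F_0/F_{-1})=H^1_f\oplus H^1_c$ and takes the
determinant of the first coordinate with respect to the second. On Kummer classes the
two coordinates are $\log_p$ and $\ord_p$ (see \cite[Section~1.5]{Be11}, or the duality
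formulas in \cite[Sections 2.3 and 7.2]{BH}). By \ref{sss:kummer} and the functoriality
of $\Dst$, the coordinates of $c(d)$ are $\pi_D(\log c(d))$ and $d$, as required.

\subsection{A congruence for global classes}
For a stable lattice $T\subset V$ put $\Sel(T)=H^1_f(\Q,T^\vee(1))$.

\begin{proposition}
\label{prop:global}
Assume that $V$ satisfies {\bf G1--2)}, that its jumps are as in Theorem~II, and that
$\Sel(T)=0$. Then {\bf G3)} holds, and for every regular $D$ and every
$d\in M^{\Ph=p^{-1}}$,
\[
\pi_D(\log c(d))\equiv-\pi_D(\bH(d))\pmod{\pi_D(\Lambda)} .
\]
\end{proposition}

\begin{proof}
The corank of $\Sel(T)$ is $\dim H^1_f(\Q,V^*(1))$, so {\bf G3)} holds. Poitou--Tate
duality \cite[Theorem~1.7.3]{Ru} gives an exact sequence
\[
H^1_{f,\{p\}}(\Q,T)\to H^1(\Qp,T)/H^1_f(\Qp,T)\to\Sel(T)^\vee=0 .
\]
By Theorem~II there is a class in $H^1_g(\Qp,T)$ with monodromy $d$. Choose
$c\in H^1_{f,\{p\}}(\Q,T)$ with the same image in the middle term. Then $\res_p(c)$ lies in
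$H^1_g(\Qp,T)$ and has monodromy $d$, so $c$ maps to $c(d)$. Now apply the congruence of
Theorem~II to $\res_p(c)$.
\end{proof}

\section{Symmetric powers}

\subsection{The Fontaine--Laffaille module}

\subsubsection{}
Fix integers $m,n\geqslant1$ with $2nm\leqslant p-2$. Let $U$ be a lattice in a
two-dimensional crystalline representation of $G_{\Qp}$ with jumps $0$ and $m$, and let
$M_U$ be its Fontaine--Laffaille module. Let $\alpha\neq\beta\in\CO$ be the eigenvalues of
$\Ph$. Write $a=\alpha+\beta$ and $\alpha\beta=\ep p^m$, where $\ep\in\CO^*$. We assume that
$U/\mm U$ is not a direct sum of two characters. This is automatic if $a\in\mm$, since
$\Ph$ has nonzero trace on a direct sum of two Fontaine--Laffaille lines over $\CO/\mm$
with jumps $0$ and $m$.

\begin{lemma}
\label{lem:basis}
$M_U$ has a basis $\omega,\eta$ such that $\omega\in\Fil^m$ and
\[
\Ph(\omega)=-\ep p^m\eta,\qquad\Ph(\eta)=\omega+a\eta .
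\]
The eigenvectors of $\Ph$ are $v_\alpha=\omega+\alpha\eta$ and $v_\beta=\omega+\beta\eta$.
\end{lemma}

\begin{proof}
Let $\omega$ generate $M_U\cap\Fil^m$, and put $\eta=-\ep^{-1}p^{-m}\Ph(\omega)\in M_U$.
Suppose that $\omega,\eta$ is not a basis. Then $\omega$ spans a subobject of
$M_U/\mm M_U$ with jump $m$. The map $\Ph$ kills this line and is bijective on the
quotient. Its image is thus a complementary subobject, and $U/\mm U$ splits. This
contradicts our assumption. The formula for $\Ph(\eta)$ is the Cayley--Hamilton theorem,
and the last assertion is immediate.
\end{proof}

\subsubsection{}
\label{sss:sym}
Put $T=\Sym^{2n}U\otimes(\det U)^{-n}(1)$ and $V=T\otimes E$, and assume that
$\Dc(V)^{\Ph=1}=0$. The jumps of $V$ lie in $[-nm-1,nm-1]$, so Theorem~II applies. Writing
$X^i$ for $\omega^{2n-i}\eta^i$, we identify $M$ with the module of polynomials in $\CO[X]$
of degree at most $2n$. The monomials split the filtration, $X^i$ has jump $(n-i)m-1$, and
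\begin{equation}
\label{eq:phiX}
\Ph(X^i)=(-1)^i\ep^{n-i}p^{(n-i)m-1}X^{2n-i}(1+aX)^i .
\end{equation}
In particular, $\Fil^0$ consists of the polynomials of degree less than $n$, and
$\Fil^{-1}$ of those of degree at most $n$.

The polynomials $P_i=(1+\alpha X)^i(1+\beta X)^{2n-i}$, $0\leqslant i\leqslant 2n$, form a
basis of eigenvectors, with eigenvalues $p^{-1}(\alpha/\beta)^{i-n}$. We consider two cases:
\begin{itemize}
\item[]{\bf A)} $v_p(\alpha)=m$, so that $\beta$ and $a$ are units.
\item[]{\bf B)} $m=n=1$ and $a\in\mm$.
\end{itemize}
In both, the eigenspace for $p^{-1}$ is spanned by
\[
d=P_n=(1+\alpha X)^n(1+\beta X)^n\in M .
\]
Since $d\notin\Fil^{-1}$ and $V^*(1)\simeq V(-1)$, we have $H^0(\Qp,V^*(1))=0$.

\subsubsection{}
Let $D=D_\alpha$ be the span of the $P_i$ with $i\geqslant n$. It consists of the multiples
of $(1+\alpha X)^n$, so it is regular. The subspace $D_{-1}$ consists of the multiples of
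$(1+\alpha X)^{n+1}$. The line $D/D_{-1}$ is spanned by $(1+\alpha X)^n$ and has jump $-1$.

Write $\pi_D(P)=\pi(P)\,d$. The functional $P\mapsto P^{(n)}(-1/\alpha)$ kills $\Fil^0$ and
$D_{-1}$, and its value on $d$ is $n!\,(\alpha-\beta)^n$. Therefore
\begin{equation}
\label{eq:pi}
\pi(X^{n+j})=\binom{n+j}{j}\frac{(-\alpha)^{-j}}{(\alpha-\beta)^n},
\qquad0\leqslant j\leqslant n .
\end{equation}

\subsection{The main term and the error term}
Define the rational number
\[
h_n(m)=\sum_{j=0}^n(-1)^{n+j}\binom nj\binom{n+j}jH_{jm}.
\]
It is $p$-integral because $nm<p$. Note that $h_1(m)=2H_m$.

\begin{lemma}
\label{lem:positive}
$h_n(m)>0$ for all $m,n\geqslant1$.
\end{lemma}

\begin{proof}
The polynomial $Q(t)=\sum_j(-1)^{n+j}\binom nj\binom{n+j}jt^j$ is the $n$th Legendre
polynomial evaluated at $2t-1$. It is not constant, $Q(1)=1$, and $Q\leqslant1$ on $[0,1]$.
Since $H_i=\int_0^1(1-t^i)(1-t)^{-1}dt$, we get
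\[
h_n(m)=\int_0^1\frac{1-Q(t^m)}{1-t}\,dt>0 .\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:local}
1) In case {\bf A)}, $\pi(\Lambda)\subset p\CO$ and $\pi(\bH(d))\equiv h_n(m)\pmod{p\CO}$.

2) In case {\bf B)}, $\pi(\Lambda)\subset\dfrac{p}{\alpha-\beta}\CO$ and
$\pi(\bH(d))=-\dfrac{2\beta}{\alpha-\beta}$.
\end{proposition}

\begin{proof}
Put $\Lambda_0=\bigoplus_{j=0}^np^{jm+1}\CO X^{n+j}$. Since $v_p(\alpha)\leqslant m$, formula
\eqref{eq:pi} gives
\begin{equation}
\label{eq:Lambda0}
\pi(\Lambda_0)\subset p(\alpha-\beta)^{-n}\CO .
\end{equation}
By \eqref{eq:phiX}, the element $(1-\Ph)(p^{jm+1}X^{n+j})$ lies in $M$, and modulo $\mm M$ it
is a unit multiple of $X^{n-j}(1+aX)^{n+j}$. So the image of $(1-\Ph)\Lambda_0$ in
$M/\mm M$ is
\[
W=\{(1+aX)^nP\ :\ \deg P\leqslant n\}.
\]

1) For $0\leqslant i<n$, the element $X^i(1+\alpha X)^{n+1}$ of $M\cap D_{-1}$ reduces to
$X^i$. Since $a$ is a unit, these monomials span a complement of $W$. By Nakayama's lemma,
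$M=(1-\Ph)\Lambda_0+M\cap D_{-1}$. As $1-\Ph$ is bijective on $D_{-1}$, we obtain
$\Lambda\subset\Lambda_0+D_{-1}+\Fil^0$. Now $\alpha-\beta$ is a unit, so
\eqref{eq:Lambda0} gives $\pi(\Lambda)\subset p\CO$.

Let $b_j$ be the coefficient of $X^{n+j}$ in $d$. Then
\[
b_j=\sum_{i=j}^n\binom ni\binom n{n+j-i}\alpha^i\beta^{n+j-i},\qquad\text{so}\qquad
\frac{b_j\,\alpha^{-j}}{(\alpha-\beta)^n}\equiv(-1)^n\binom nj\pmod{p\CO}.
\]
The monomial $X^{n+j}$ has jump $-1-jm$. Hence $\bH(d)=\sum_jH_{jm}b_jX^{n+j}$, and
\eqref{eq:pi} gives the congruence.

2) Here $W$ is spanned by $1$ and $X$, and $(1-\Ph)(1)=1-\ep X^2$. Hence
$M=(1-\Ph)(\Lambda_0+\CO\cdot1)$ and $\Lambda=\Lambda_0+\Fil^0$. The first assertion follows
from \eqref{eq:Lambda0}. Finally $d=1+aX+\alpha\beta X^2$, so $\bH(d)=\alpha\beta X^2$, and the
second assertion follows from \eqref{eq:pi}.
\end{proof}

\section{Non-vanishing of $\CL$-invariants}

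\subsection{The main theorem}

\subsubsection{}
We return to the notation of Section~\ref{ss:adjoint}. Let $n\geqslant1$, and let $\psi$ be a
Dirichlet character with values in $\CO$ such that $\psi(p)=1$ and $\psi(-1)=(-1)^{n+1}$.
Put
\[
T=\Sym^{2n}U_f\otimes(\det U_f)^{-n}\otimes\psi\,(1),\qquad V=T\otimes_\CO E ,
\]
where $(1)$ denotes the Tate twist, and let $D_\alpha$ be as in Section~4.

\begin{theorem}
\label{thm:main}
Assume that $p\geqslant2n(k-1)+2$, that {\bf H2)} holds, and that $\Sel(T)=0$.

1) If $v_p(\alpha)=k-1$, then $V$ satisfies {\bf G1--3)}, $D_\alpha$ is regular, and
\[
\CL(V,D_\alpha)\equiv-h_n(k-1)\pmod{p\CO}.
\]
In particular $\CL(V,D_\alpha)$ is a unit, unless $p$ belongs to a finite set which depends
only on $n$ and $k$.

2) If $k=2$, $n=1$ and $v_p(a_p)>0$, then $V$ satisfies {\bf G1--3)}, $D_\alpha$ is regular,
and
\[
(\alpha-\beta)\,\CL(V,D_\alpha)\equiv2\beta\pmod{p\CO}.
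\]
\end{theorem}

\begin{proof}
We have $\alpha\neq\beta$. In 1) their valuations differ, and in 2) this is a theorem of
Coleman and Edixhoven \cite{CE}. By Deligne's bound, $\alpha/\beta$ has complex absolute
value $1$, so $\Dc(V)^{\Ph=1}=0$. The restriction of $T$ to $G_{\Qp}$ is therefore as in
Section~4, with $m=k-1$. It is in case {\bf A)} for 1) and in case {\bf B)} for 2).

By \ref{sss:sym}, condition {\bf G1)} holds, and neither $V$ nor $V^*(1)$ has nonzero
$G_{\Qp}$-invariants. Complex conjugation has eigenvalues $1$ and $-1$ on $U_f$, and it acts
trivially on $(\det U_f)^{-n}\otimes\psi\,(1)$. So $\dim V^+=n+1=\dim t_V$, and {\bf G2)}
holds. Proposition~\ref{prop:global} now gives {\bf G3)} and
\[
\CL(V,D_\alpha)\equiv-\pi(\bH(d))\pmod{\pi(\Lambda)} .
\]
The two congruences follow from Proposition~\ref{prop:local}. The last assertion of 1)
follows from Lemma~\ref{lem:positive}.
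\end{proof}

\subsubsection{Proof of Theorem I}
Take $n=1$ and $\psi=1$. The lattice $T(-1)$ is self-dual, so {\bf H3)} says that
$\Sel(T)=0$. Part 2) is Theorem~\ref{thm:main}, 1).

Let $k=2$ and $v_p(\alpha)>0$. If $v_p(a_p)>0$, the congruence of part 1) is
Theorem~\ref{thm:main}, 2). Otherwise $v_p(\alpha)=1$, and it follows from
$\CL(\Ad f,\alpha)\equiv-2$. In both cases $v_p(2\beta)=1-v_p(\alpha)<1$, so
$\CL(\Ad f,\alpha)\neq0$. \qed

\subsubsection{Proof of the Corollary}
Let $\Sigma$ be the set of primes dividing $N_f$. For $\lambda$ outside a finite set, Diamond,
Flach and Guo \cite[Theorem~3.7]{DFG} compute the length of the adjoint Selmer group with
no conditions at $\Sigma$. It is the $\lambda$-adic valuation of a nonzero congruence ideal,
which does not depend on $\lambda$. This group contains the one in {\bf H3)}, so {\bf H3)}
holds for all but finitely many $\lambda$. Condition {\bf H2)} holds at non-ordinary
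primes, and 1) follows from Theorem~I.

If $p\geqslant5$ is supersingular for $A$, then $a_p=0$ and $\beta=-\alpha=\pm\sqrt{-p}$.
Theorem~I gives $\CL(\Ad f,\alpha)\equiv-1\pmod{\sqrt{-p}}$. Finally, Flach
\cite[Theorem~1]{Fl} proved that the degree of a modular parametrization annihilates the
group in {\bf H3)} if $p\geqslant5$ is a prime of good reduction and
$G_\Q\to\mathrm{Aut}(T_pA)$ is surjective. This gives the last assertion. \qed

\subsection{Coleman families}
In the situation of Theorem~I we have $\alpha\neq\beta$, and $U_f\otimes E$ does not split at
$p$ by Lemma~\ref{lem:basis}. So there is a unique Coleman family, over a small disc of
weights $\kappa$ around $k$, through the $\alpha$-stabilization of $f$
\cite[Theorem~4.6.4]{LZ}. Let $\boldsymbol\alpha(\kappa)$ be its $U_p$-eigenvalue.

\begin{corollary}
\label{cor:family}
In both cases of Theorem~I, one has $\CL(\Ad f,\alpha)=-2\boldsymbol\alpha'(k)/\alpha$. Hence
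$\boldsymbol\alpha'(2)\neq0$ in case 1), and in case 2)
\[
\boldsymbol\alpha'(k)/\alpha\equiv1+\frac12+\dots+\frac1{k-1}\pmod{p\CO}.
\]
\end{corollary}

\begin{proof}
The formula is that of Hida and Mok \cite{Hi,Mok}. We recall the argument to make clear
that it allows critical slope. The Galois representation of the family is trianguline
at $p$ \cite{Liu}. Its parameters $\delta_1,\delta_2$ satisfy $\delta_1(p)=\boldsymbol\alpha$ and
$\delta_2(p)=\ep_f(p)\boldsymbol\alpha^{-1}$, and $\delta_1(x)=1$ and $\delta_2(x)=x^{1-\kappa}$ for
$x\in\Zp^*$.

Differentiating at $\kappa=k$, we get a class $\xi\in H^1(\Q,\mathrm{End}(U_f)\otimes E)$. At $p$
it comes from the endomorphisms which preserve the triangulation. The difference of its
two diagonal entries is
\[
\frac{d}{d\kappa}\log(\delta_1/\delta_2)\Big|_{\kappa=k}
=2\frac{\boldsymbol\alpha'(k)}{\alpha}\,\ord_p+\log_p\ \in\ \mathrm{Hom}(\Qp^*,E).
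\]
Pair $\xi$ with $c(d)$ by the trace form. For $l\neq p$, local--global compatibility and the
genericity of the local components of $f$ give $H^0(\Q_l,V)=0$. So $H^1_f(\Q_l,V)=0$, and the
local pairing at $l$ vanishes. At $p$ the trace form factors through the diagonal, where by
\ref{sss:comparison} the class $c(d)$ has coordinates $\ord_p=1$ and
$\log_p=\CL(\Ad f,\alpha)$. Global reciprocity gives
$2\boldsymbol\alpha'(k)/\alpha+\CL(\Ad f,\alpha)=0$.
\end{proof}

\subsection{Totally real fields}
Let $A$ be an elliptic curve over a totally real field $F$ of degree $e$. Let $p\geqslant5$
split completely in $F$, and assume that $A$ has good reduction at all $\mathfrak p\mid p$.
Put $T=\mathrm{Ind}_F^\Q\,\Sym^2T_pA\otimes\CO$ and $V=T\otimes E$. For each $\mathfrak p\mid p$
choose a Frobenius eigenvalue $\alpha_{\mathfrak p}\in\CO$ of positive valuation, and put
$D=\bigoplus_{\mathfrak p}D_{\alpha_{\mathfrak p}}$. Then $\dim D^{\Ph=p^{-1}}=e$.

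\begin{theorem}
\label{thm:real}
Assume that $\Sel(T)=0$ and that $A[p]$ is not a direct sum of two characters of
$G_{F_{\mathfrak p}}$ for any $\mathfrak p\mid p$. Let $t$ be the number of primes
$\mathfrak p\mid p$ at which $A$ is ordinary. Then
\[
\CL(V,D)\equiv(-1)^e\,2^t\pmod\mm .
\]
In particular $\CL(V,D)\neq0$.
\end{theorem}

\begin{proof}
The restriction of $T$ to $G_{\Qp}$ is a direct sum of lattices as in Section~4 with $m=n=1$,
one for each $\mathfrak p$. The summand is in case {\bf A)} if $\mathfrak p$ is ordinary, and in
case {\bf B)} with $a=0$ otherwise. Conditions {\bf G1--2)} are checked as in the proof of
Theorem~\ref{thm:main}, using Hasse's bound.

The operator $\bH$, the module $\Lambda$ and the projection $\pi_D$ respect the direct sum.
By Propositions~\ref{prop:global} and~\ref{prop:local}, the endomorphism of
Definition~\ref{def:L} has an integral matrix in the basis $(d_{\mathfrak p})$, and this matrix
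is diagonal modulo $\mm$. The diagonal entry is $-2$ at an ordinary prime and $-1$ at a
supersingular one.
\end{proof}

\subsection{Forms of weight three}
In weight three the analogous congruence can be read off the $p$-adic $L$-function itself,
and no Selmer group is needed.

\subsubsection{}
Let $f$ be a newform of weight $3$ with coefficient field $K$. For a polynomial $P$ of degree
at most $1$ and $x\in\Q$, put
\[
\{P,x\}=2\pi i\int_{i\infty}^xf(z)P(z)\,dz .
\]
The numbers $\{P,x\}$ with $P\in\Z+\Z z$ generate a finitely generated $\CO_K$-module
$\mathfrak L\subset\mathbf C$ \cite[Chapter~I]{MTT}. The element
$I=\{z,0\}=\frac{i}{2\pi}L(f,2)$ is nonzero by \cite{JS}.

Let $p\nmid 2N_f$, and assume that $p$ is a root of the Hecke polynomial at $p$. Writing
$\ep=\ep_f(p)$, this means that $a_p=p(1+\ep)$. For example, if $f$ has complex multiplication
by the field cut out by $\ep_f$, this holds at every inert $p\nmid N_f$. Let $\lambda\mid p$,
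and let $\mathfrak L_\lambda$ be the completion of $\mathfrak L$. The distribution of
\cite[Chapter~I, Sections 10--11]{MTT} attached to the root $p$ is given, for $\deg P\leqslant1$
and $b\in\Z$ prime to $p$, by
\begin{equation}
\label{eq:mu}
\int_{b+p^n\Zp}P\,d\mu=p^{-n}\bigl(\{P(p^nz+b),-b/p^n\}
-\ep\{P(p^{n-1}z+b),-b/p^{n-1}\}\bigr).
\end{equation}
The integral of a locally analytic function is the limit of the Riemann sums formed with its
Taylor polynomials of degree one. Put
$L_p(f,s)=\int_{\Zp^*}x\langle x\rangle^{s-2}d\mu$.

\begin{theorem}
\label{thm:three}
One has $L_p(f,2)=0$ and
\[
p\,L_p'(f,2)\equiv\ep I\pmod{p\mathfrak L_\lambda}.
\]
Consequently the zero at $s=2$ is simple for all but finitely many such $\lambda$.
\end{theorem}

\begin{proof}
The Hecke relation gives $\sum_{b=0}^{p-1}\{pz+b,-b/p\}=(a_p-\ep)I$. The term $b=0$ is $pI$, so
the other terms add up to $\ep(p-1)I$. Since $\{z+b,-b\}=I$, formula \eqref{eq:mu} gives
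$L_p(f,2)=0$.

Put $g(x)=x\log_px$, so that $L'_p(f,2)=\int g\,d\mu$. Let
$g_b(x)=g(b)+g'(b)(x-b)$ and
\[
R_n=\sum_{0<b<p^n,\ p\nmid b}\ \int_{b+p^n\Zp}g_b\,d\mu .
\]
By \eqref{eq:mu},
\[
\int_{b+p^n\Zp}d\mu\in p^{-n}\mathfrak L_\lambda,\qquad
\int_{b+p^n\Zp}(x-b)\,d\mu\in p^{-1}\mathfrak L_\lambda .
\]
If $b'\equiv b\pmod{p^n}$, then $g_{b'}-g_b\in p^{2n}\Zp+p^n\Zp\,(x-b')$. Hence
$R_{n+1}-R_n\in p^{n-1}\mathfrak L_\lambda$, and $L_p'(f,2)\equiv R_1\pmod{\mathfrak L_\lambda}$.

Next, $g(b)\equiv0$ and $g'(b)\equiv1\pmod p$, and $\{z,-b\}=I-b\{1,0\}$. Since $p$ divides
$\sum_{b=1}^{p-1}b$, we obtain
\[
R_1\equiv-\frac{\ep}{p}\sum_{b=1}^{p-1}\{z,-b\}\equiv\frac{\ep}pI\pmod{\mathfrak L_\lambda}.
\]
This is the congruence. As $I\neq0$, we have $I\notin\lambda\mathfrak L_\lambda$ for all but
finitely many $\lambda$.
\end{proof}

\begin{remark}
Suppose that $\ep\neq1$. By the theorem of Benois \cite{Be14a}, the ratio
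$L_p'(f,2)/\bigl((1-\ep/p)I\bigr)$ is the $\CL$-invariant of $f$, up to the sign fixed by his
normalization. Theorem~\ref{thm:three} shows that this ratio is congruent to $-1$ modulo $p$
for all but finitely many $\lambda$. So this invariant is nonzero as well.
\end{remark}

\end{document}
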